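# Pinzari's first integral by one change of variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinzari proved that the Newtonian potential of a point, averaged over a Keplerian ellipse, has a first integral that does not come from rotational symmetry. The known proofs deduce this from the integrability of Euler's two-centre problem. We prove it instead by one substitution in the integral that defines the average. The first integral appears by itself, in the discriminant of an equation $\alpha+\beta\cos\xi+\gamma\sin\xi=0$. The same substitution gives the stronger statement that the average is a function of the first integrals, with a real formula for that function.

## 1. Introduction

### The theorem

Let $(p,q)$ and $(y,x)$ be the momenta and positions of two particles in $\mathbb R^3$. Put

$$
H=\frac{|y|^2}{2m}-\frac{mM}{|x|},\qquad C=x\times y,\qquad L=\frac{y\times C}{m^2M}-\frac{x}{|x|}.
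$$

If $H<0$ and $C\ne0$, the flow of $H$ fixes $q$ and moves $x$ on an ellipse. Its semi-major axis $a$ is a function of $H$. The vectors $C$ and $L$ are conserved, and $L=eP$, where $e$ is the eccentricity and $P$ is the unit vector towards the perihelion.

Let $\Omega$ be the open set where $H<0$, $C\neq0$, and $q$ is not on the ellipse. With $\ell$ the mean anomaly, define two smooth functions on $\Omega$:

$$
h=\frac1{2\pi}\int_0^{2\pi}\frac{d\ell}{|x-q|},\qquad E=|C|^2-m^2M\,q\cdot L .
$$

**Theorem 1** (Pinzari [1, Theorem 2]). *$E$ is a first integral of $h$. That is, $\{h,E\}=0$ on $\Omega$.*

In [1] these functions are called $h_2$ and $\mathrm E_0$. They are written in an arbitrary *partial Kepler map*: canonical coordinates $(\Lambda,\ell_2,u,v)$, with $\ell_2$ an angle, in which $H=-m^3M^2/(2\Lambda^2)$. In such coordinates the Kepler flow translates $\ell_2$ uniformly and fixes the other variables. Hence the $\ell_2$-average is the time average $h$. Canonical maps preserve brackets, so Theorem 1 gives the statement of [1] for every partial Kepler map. It also covers circular orbits, which [1] sets aside for simplicity.

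Rescaling both momenta by the factor $m\sqrt M$ changes $H$, $E$ and the bracket only by constant factors. **From now on we take $m=M=1$.**

### Earlier proofs

I know of two proofs, and both rest on the two-centre problem.

* Pinzari [1] places a second attracting mass at $q$. She quotes from [2] the Euler integral of the resulting system, which classically comes from separating the Hamilton–Jacobi equation. She then takes the part of the conservation law that is linear in the second mass, and averages it.
* Pinzari and Zhao [3] obtain that conservation law from Albouy's projective correspondence with the two-centre problem on a sphere. They then perform one step of canonical averaging. Their argument also covers higher dimensions, spaces of constant curvature and an added Hooke potential, which are not treated here.

In [1, §3], Pinzari further deduces that $h$ is a function of $a$, $|q|$, $q\cdot C/|q|$ and $E$. She calls this *renormalizable integrability*. The deduction uses special canonical coordinates, the critical set of $E$, the implicit function theorem and a continuation argument.

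### What is new

We reverse this order and prove the functional dependence directly. Write

$$
r=|q|,\qquad J=q\cdot C,\qquad \sigma=\tfrac12(s^2-r^2),
$$

and define a quartic polynomial in $s$ by

$$
Q(s)=2a\sigma\,(s-E)-\sigma^2-aJ^2 .
$$

**Theorem 2.** *On the open dense subset of $\Omega$ where $q\cdot(C\times L)\ne0$,*

$$
h=\frac1{2\pi a}\int_{\{s\in\mathbb R\,:\,Q(s)>0\}}\frac{s\,ds}{\sqrt{Q(s)}} .
\tag{1}
$$

Theorem 1 follows at once, because the flow of $E$ preserves the coefficients of $Q$.

Section 2 contains the complete proof of both theorems. It uses only textbook facts about Keplerian motion and one-variable calculus. It needs no two-centre problem, no perturbation argument and no special canonical coordinates. The expression for $E$ does not have to be known in advance, since the calculation produces it.

The remaining sections are complements. Section 3 extends (1) to all of $\Omega$ and recovers Pinzari's explicit formula. Section 4 gives a second short proof of Theorem 1 alone, in which the result quoted in [1] is replaced by a reflection.

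Some ingredients are classical. The variables $|x|\pm|x-q|$ used below are Euler's elliptic coordinates, and a quartic of this kind arises when the Kepler problem is separated in them; see [4] for a modern account of the planar case. The reduction of the attraction of a Keplerian ring to elliptic integrals goes back to Gauss [5]; see [6] for recent closed forms of the potential. I have not seen formula (1), or this proof of Theorem 1, elsewhere.

## 2. The proof

### Proof of Theorem 2

Take the first axis along $P$ and the third along $C$. The hypothesis then says that $q_2\ne0$. Put $c=ae$ and $b=\sqrt{a^2-c^2}$. In terms of the eccentric anomaly $\xi$,

$$
x=(a\cos\xi-c,\ b\sin\xi,\ 0),\qquad \rho:=|x|=a-c\cos\xi,\qquad d\ell=\frac\rho a\,d\xi .
$$

Since $|C|^2=b^2/a$, we have

$$
aE=b^2-cq_1,\qquad aJ^2=b^2q_3^2 .
\tag{2}
$$

Let $D=|x-q|>0$ and $s_\pm(\xi)=\rho\pm D$. As $\rho=\frac12(s_++s_-)$,

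$$
2\pi a\,h=\frac12\sum_\pm\int_0^{2\pi}\frac{s_\pm\,d\xi}{D}.
\tag{3}
$$

We shall take $s_\pm$ as the variable of integration.

**The equation for $s_\pm$.** The numbers $s_\pm(\xi)$ are the two roots in $s$ of

$$
F(s,\xi):=\tfrac12\big((s-\rho)^2-D^2\big)=\sigma-s\rho+q\cdot x .
$$

The terms $|x|^2$ have cancelled, so $F$ has degree one in $\cos\xi$ and $\sin\xi$:

$$
F=\alpha+\beta\cos\xi+\gamma\sin\xi,\qquad
\alpha=\sigma-(as+cq_1),\quad \beta=cs+aq_1,\quad \gamma=bq_2 .
$$

Its discriminant is $Q$. Indeed, $(cs+aq_1)^2-(as+cq_1)^2=b^2(q_1^2-s^2)$ and $q_1^2+q_2^2-s^2=-2\sigma-q_3^2$, so by (2)

$$
\begin{aligned}
\beta^2+\gamma^2-\alpha^2
&=b^2(q_1^2+q_2^2-s^2)+2\sigma(as+cq_1)-\sigma^2\\
&=2\sigma\big(as-(b^2-cq_1)\big)-\sigma^2-b^2q_3^2\;=\;Q(s).
\end{aligned}
\tag{4}
$$

**The substitution.** On the curve $F=0$,

$$
|\partial_sF|=|s-\rho|=D,\qquad
(\partial_\xi F)^2=\beta^2+\gamma^2-(\beta\cos\xi+\gamma\sin\xi)^2=Q(s).
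$$

Differentiating $F(s_\pm(\xi),\xi)=0$ therefore gives

$$
\left|\frac{ds_\pm}{d\xi}\right|=\frac{\sqrt{Q(s_\pm)}}{D}.
\tag{5}
$$

Fix $s$. Since $\gamma\neq0$, the equation $F(s,\xi)=0$ says that $(\cos\xi,\sin\xi)$ lies on a certain line. By (4), it has two solutions modulo $2\pi$ if $Q(s)>0$, one if $Q(s)=0$, and none if $Q(s)<0$.

Remove from the graphs of $s_+$ and $s_-$ the points where $Q=0$; there are at most four. What remains is a finite union of strictly monotone arcs, which together cover each point of $\{Q>0\}$ exactly twice. On each arc, (5) gives $d\xi/D=|ds|/\sqrt{Q(s)}$. Thus (3) becomes (1). ∎

### Proof of Theorem 1

The Hamiltonian flow of $E$ preserves $E$. It also preserves

* $q$, and hence $r$, because $E$ does not involve $p$;
* $H$, and hence $a$, because $E$ is constant along Keplerian motion;
* $J$, because $J$ generates the rotations of $(y,x)$ about the axis $q$, and these leave $E$ unchanged.

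So this flow preserves the polynomial $Q$. By (1), the derivative of $h$ along it vanishes on an open dense subset of $\Omega$. By continuity, $\{h,E\}=0$ on all of $\Omega$. ∎

The same proof applies to the planar problem, with $q_3=J=0$.

## 3. The functional dependence on all of $\Omega$

Formula (1) needs a correction only when $s_+$ or $s_-$ is constant. The correction can also be read off from $Q$.

**Proposition 3.** *At every point of $\Omega$,*

$$
2\pi a\,h=\int_{\{Q>0\}}\frac{s\,ds}{\sqrt{Q(s)}}+\pi\sum_{s_0}s_0\sqrt{\frac{2}{|Q''(s_0)|}},
$$

*where $s_0$ runs over the isolated points of $\{Q\ge0\}$. In particular, $h$ is a single-valued function of $(a,r,J^2,E)$ on all of $\Omega$.*

*Proof.* Formulas (2)–(5) hold throughout $\Omega$; for a circle, choose any first axis in its plane. By (4), the set $\{Q\ge0\}$ is the union of the ranges of $s_+$ and $s_-$. Each range is an interval or a point. Hence every isolated point of $\{Q\ge 0\}$ is the value of a constant branch, and of only one, since $s_+>s_-$.

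A nonconstant branch is real analytic, so it has finitely many critical points and the substitution applies to it. If $Q(s)>0$, the two solutions of $F(s,\xi)=0$ lie on nonconstant branches, by (5). These branches therefore contribute the stated integral to (3).

Now suppose one branch equals a constant $s_0$. The other is $2\rho-s_0$, so

$$
F=(s-s_0)\Big(\frac{s+s_0}2-a+c\cos\xi\Big),\qquad
Q=(s-s_0)^2\Big(c^2-\Big(\frac{s+s_0}2-a\Big)^2\Big).
$$

The distance $D=|s_0-a+c\cos\xi|$ never vanishes, so $|s_0-a|>c$. Put $k=\sqrt{(s_0-a)^2-c^2}$. Then $Q''(s_0)=-2k^2<0$, and $s_0$ is isolated in $\{Q\ge0\}$. The contribution of this branch to (3) is

$$
\frac{s_0}{2}\int_0^{2\pi}\frac{d\xi}{|s_0-a+c\cos\xi|}=\frac{\pi s_0}{k},
$$

as claimed. ∎

Proposition 3 is renormalizable integrability in a global form: it does not matter whether the level sets of the integrals are connected. It also gives the explicit formula of [1, §3.1], in the range where the parameters of that formula are real.

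**Corollary 4** (Pinzari). *At a point of $\Omega$ with $r>0$, put $\Theta=J/r$. Suppose that $E>0$ and $\Theta^2\le E\le a$. Set $\mathcal E=\sqrt{1-E/a}$ and $\mathcal I=\sqrt{(E-\Theta^2)/a}$. Then*

$$
h=\frac1{2\pi}\int_0^{2\pi}
\frac{(1-\mathcal E\cos\xi)\,d\xi}
{\sqrt{r^2-2ar\,\mathcal I\sin\xi+a^2(1-\mathcal E\cos\xi)^2}} .
$$

*Proof.* Consider the ellipse with semi-major axis $a$ and eccentricity $\mathcal E$, together with the point

$$
q=\Big(0,\ r\sqrt{1-\Theta^2/E},\ r\Theta/\sqrt E\Big).
$$

This configuration has the given values of $a,r,J,E$.

In any configuration, $q$ lies on the ellipse exactly when $q_3=0$ and $r+eq_1=b^2/a$. By (2), this means $J=0$ and $E=r$. So the new configuration lies in $\Omega$, as the original one does. By Proposition 3, the two have the same value of $h$. The displayed integral is the definition of $h$ for the new configuration. ∎

## 4. A second proof of Theorem 1, by reflection

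The proof in [1] takes one identity from the two-centre problem, namely (7) below. We show that this identity is the mirror image of the conservation of $E$ along Keplerian motion. This argument is independent of Sections 2 and 3. It gives the commutation, but not the formula for $h$.

None of the functions involved depends on $p$, so we treat $q$ as a parameter. Since $q\cdot(y\times C)=C\cdot(q\times y)$,

$$
E=K+\varphi(x),\qquad K=(x\times y)\cdot\big((x-q)\times y\big),\qquad \varphi(x)=\frac{q\cdot x}{|x|}.
$$

Here $K$ is the scalar product of the angular momenta about $0$ and $q$, a classical expression [7]. Both angular momenta are conserved in free motion, so $K$ commutes with $T=|y|^2/2$. The identity $\{H,E\}=0$ therefore reads

$$
\big\{|x|^{-1},K\big\}=\{T,\varphi(x)\}.
\tag{6}
$$

The point reflection $(y,x)\mapsto(-y,\,q-x)$ is canonical. It preserves $T$. It also preserves $K$, because it exchanges the two factors. So it turns (6) into $\{|x-q|^{-1},K\}=\{T,\varphi(q-x)\}$. Functions of $x$ commute with one another, so this is

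$$
\big\{|x-q|^{-1},E\big\}=\{H,\varphi(q-x)\}.
\tag{7}
$$

Now average over $\ell_2$ in a partial Kepler map, as in [1]. The right side is a time derivative along a periodic orbit, so its mean is zero. The left side has mean $\{h,E\}$, because $E$ does not depend on $\ell_2$. Such coordinates, for example Delaunay's, cover a dense subset of $\Omega$. Hence $\{h,E\}=0$ on $\Omega$. ∎
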